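\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title[A criterion for decomposing Hecke polynomials]{A Criterion for the
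Decomposition of Hecke Polynomials over Parabolic Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d(t)$ be a polynomial over the spherical Hecke algebra of a connected
reductive group over a non-archimedean local field. Andrianov, Gritsenko and
Heyer gave, for certain parabolic subgroups, a sufficient condition for a
factorization of the Satake transform of $d(t)$ to lift to the parabolic Hecke
algebra. We show that their condition suffices for every parabolic subgroup. For
coefficients of characteristic zero we then replace it by a condition that is
necessary and sufficient. This criterion holds for the minimal parabolic of every
group, for all parabolics in type $A$, and for the Siegel parabolic. It fails for
the Klingen parabolic of $\Sp_4$. As an application, the Hecke polynomials
attached to Weyl orbits of classical groups split into linear factors.
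\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Andrianov \cite{And77} related the Fourier coefficients of a Siegel eigenform to
its eigenvalues by factoring polynomials of spherical Hecke operators over a
larger, non-commutative ring, the Hecke algebra of a parabolic subgroup. The
group $\GL_2$ shows both the phenomenon and its limits. There the Hecke algebra
of the upper triangular subgroup is generated by a central unit $Y$ and two
elements $X_\pm$ with $X_+X_-=q$, where $q$ is the size of the residue field
\cite[Theorem~5.8]{Hey22}. The standard Hecke polynomial becomes
\[
1-(X_++X_-Y)t+qYt^2=(1-X_+t)(1-X_-Yt).
\]
Its Satake transform is $(1-xt)(1-qyt)$. These two factors commute, but the
factorization in the opposite order does not lift. We will see that the
obstruction is an index, because $X_+$ and $X_-$ behave like one-sided shifts.

Gritsenko carried Andrianov's method over to $\GL_n$, where he split the standard
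polynomial into linear factors \cite{Gri92}, and to the standard polynomials of
the classical groups \cite{Gri90}. Heyer \cite{Hey22} formulated it for all
reductive groups. His theorem gives a sufficient condition for a factorization
to lift, under a hypothesis on the parabolic subgroup. He verified the hypothesis
for the non-obtuse maximal parabolics and their intersections.

In this paper we determine exactly which factorizations into two factors lift
to some parabolic Hecke algebra.

\subsection{Main results}
Let $G$ be the group of rational points of a connected reductive group over a
non-archimedean local field $\mathfrak F$ of residue characteristic $p$. Fix a
minimal parabolic $B=ZU$ and a special parahoric subgroup $K$ in good position.
Put $K_X=K\cap X$ for subgroups $X\subseteq G$. Let $R$ be a commutative
$\Z[1/p]$-algebra. For a standard parabolic $P=MU_P$ write
$\HH_P=\HH_R(K_P,P)$. There are inclusions
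$\HH_G\subseteq\HH_P\subseteq\HH_B$ and a homomorphism
\[
\Theta\colon\HH_B\longrightarrow A\coloneqq R[\Lambda],\qquad\Lambda=Z/K_Z.
\]
It restricts to the Satake isomorphism $\HH_G\cong A^{W_0}$, where the Weyl group
$W_0$ acts by the twisted action $\star$. We apply $\Theta$ to polynomials
coefficientwise.

Let $d\in\HH_G[t]$. We say that a factorization
$\Theta(d)=\wt f_1\dotsm\wt f_r$ in $A[t]$ \emph{lifts to $\HH_P$} if
\[
d=f_1\dotsm f_r,\qquad\text{with}\quad f_i\in\HH_P[t],\quad
\Theta(f_i)=\wt f_i,\quad\deg f_i=\deg\wt f_i.
\]
Let $C_P^-\subseteq\HH_P$ be the commutative subalgebra recalled in
\S\ref{subsec:Hecke}. Heyer's theorem \cite[Theorem~5.17]{Hey22} says that
$\Theta(d)=\wt f\,\wt g$ lifts to $\HH_P$ if $\wt g\in1+t\,\Theta(C_P^-)[t]$,
provided that $\Theta$ is injective on $\HH_G\cdot C_P^-$. We first remove this
proviso.

\begin{thm}[Theorem~\ref{thm:hyp}]\label{intro:hyp}
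The map $\Theta$ is injective on $\HH_G\cdot C_P^-$ for all $G$, $P$ and $R$.
That is, \cite[Hypothesis~1.1]{Hey22} always holds.
\end{thm}

The closest earlier work is that of Boumasmoud. Using the center of the
Iwahori--Hecke algebra, he proved that his $\mathbb U$-operators are integral
over $\HH_G$ \cite{Bou21a}, and that for unramified groups they are roots of the
Hecke polynomials \cite{Bou21b}. By \cite[Proposition~5.14]{Hey22},
Theorem~\ref{intro:hyp} is equivalent to a root statement of this kind. We
therefore regard it as a preliminary step. Our proof also passes through the
Iwahori subgroup, and uses only the classical fact that Iwahori-fixed vectors
inject into the Jacquet module, cf.\ \cite{Cas80}.

For the remaining results let $R$ be a field of characteristic zero. Let $\Sigma$
be the reduced root system of $G$, with basis $\Delta$, and let
$\nu\colon\Lambda\to V$ describe the action on the apartment
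(\S\ref{subsec:notation}). The ring $A[t]$ is a finite product of factorial
domains. Hence elements of $1+tA[t]$ have greatest common divisors, which we
normalize to have constant term $1$.

\begin{defn}
\begin{enumerate}[label=(\alph*)]
\item A polynomial $\wt g\in1+tA[t]$ is \emph{weakly dominant} if, for each
$\alpha\in\Delta$, the coefficients of
\[
\wt g_\alpha\coloneqq\wt g/\gcd(\wt g,s_\alpha\star\wt g)
\]
involve only monomials $e^\lambda$ with $\langle\alpha,\nu(\lambda)\rangle\ge0$.
\item The parabolic $P=MU_P$ is \emph{locally cominuscule} if $\Sigma$ contains
no element of $n\alpha+\Z\Delta_M$ with $\alpha\in\Delta\smallsetminus\Delta_M$
and $n\ge2$.
\end{enumerate}
\end{defn}

The minimal parabolic $B$ is locally cominuscule for every $G$. So are all
parabolics in type $A$, and the Siegel parabolics of $\Sp_{2n}$ and $\GSp_{2n}$.
The following criterion is the main theorem of this paper.

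\begin{thm}[proved in \S\ref{subsec:criterion}]\label{intro:main}
Let $P$ be locally cominuscule. Let $d\in\HH_G[t]$ be such that $\Theta(d)$ is
not a zero divisor, and let $\Theta(d)=\wt f\,\wt g$ with
$\wt g\in1+tA^{W_{0,M}}[t]$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The factorization lifts to $\HH_P$.
\item There are $f,g\in\HH_B[t]$, of arbitrary degrees, with $d=fg$,
$\Theta(f)=\wt f$ and $\Theta(g)=\wt g$.
\item The polynomial $\wt g$ is weakly dominant.
\end{enumerate}
\end{thm}

Every $\HH_P$ lies in $\HH_B$. So, for every $G$, such a factorization lifts to
some parabolic Hecke algebra if and only if its right factor is weakly dominant.
The assumption on $P$ cannot be dropped: for the Klingen parabolic of $\Sp_4$,
condition (iii) does not imply (i) (Proposition~\ref{prop:Klingen}).

Our method also produces more than two factors. For $\lambda\in\Lambda$ and
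$\mu=w(\lambda)$ put $x_\mu=w\star e^\lambda$. Define $\chi_\lambda\in\HH_G[t]$
by
\[
\Theta(\chi_\lambda)=\prod_{\mu\in W_0\lambda}(1-x_\mu t).
\]
If $G$ is split and $q^{1/2}\in R$, the Hecke polynomial of any representation of
the dual group is a product of polynomials $\chi_\lambda(ct)$ with
$c\in R^\times$.

\begin{thm}[proved in \S\ref{subsec:linear}]\label{intro:linear}
\begin{enumerate}[label=(\roman*)]
\item Assume that all components of $\Sigma$ are of type $A$, $B$, $C$, $D$ or
$G_2$. Then for every $\lambda$ the factorization of $\Theta(\chi_\lambda)$ into
the linear factors $1-x_\mu t$, suitably ordered, lifts to $\HH_B$.
\item Let $\Sigma$ be arbitrary and $P$ locally cominuscule. Assume that
$\langle\Sigma,\nu(\lambda)\rangle\subseteq\{0,\pm m\}$ for some $m>0$. Then the
factorization of $\Theta(\chi_\lambda)$ according to the $W_{0,M}$-orbits in
$W_0\lambda$, suitably ordered, lifts to $\HH_P$.
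\end{enumerate}
\end{thm}

For example, the spinor polynomial of $\GSp_{2n}$ is a product of $2^n$ linear
factors over $\HH_B$. Over the Hecke algebra of the Siegel parabolic it is a
product of $n+1$ factors of degrees $\binom n0,\dotsc,\binom nn$.

\begin{rmk*}
Our notion of lift is the conclusion of \cite[Theorem~5.17]{Hey22}, which does
not prescribe constant terms. Under Heyer's condition one can take $g(0)=1$. For
the general lifts constructed here, $g(0)$ has image $1$ under $\Theta$ but need
not equal $1$. Corollary~\ref{cor:irred} gives a class of factors for which the
two notions agree, for every $P$. We leave open the general criterion for lifts
with $g(0)=1$, the criterion for the remaining parabolics, and
Theorem~\ref{intro:linear}(i) for arbitrary $\lambda$ in types $E$ and $F$.
\end{rmk*}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts on root groups and parabolic Hecke
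algebras, and \S\ref{sec:hyp} proves Theorem~\ref{intro:hyp}.

In \S\ref{sec:obstruction} we show that weak dominance is necessary. The argument
is an algebraic form of the index computation for Toeplitz operators.

The technical core is \S\ref{sec:walls}. Theorem~\ref{thm:walls} reduces the
lifting problem to one problem for each simple root outside $\Delta_M$. The error
that remains after solving these problems is absorbed by one-sided units, in the
manner of an Eilenberg swindle.

In \S\ref{sec:decomp} we deduce Theorems~\ref{intro:main}
and~\ref{intro:linear} and treat the Klingen parabolic.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}\label{subsec:notation}
We follow the conventions of \cite[\S2]{Hey22}, and we identify algebraic groups
with their groups of $\mathfrak F$-points. Thus $Z$ is the centralizer of a
maximal split torus $T$, and $\Lambda$ is a finitely generated abelian group.
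Taking the special point of $K$ as origin, we identify the apartment of $T$ in
the adjoint building with a Euclidean vector space $V$. An element $z\in Z$ acts
on $V$ as translation by $\nu(z)$. The walls are the hyperplanes
$\langle\gamma,\cdot\,\rangle=k$, for $k\in\Z$ and $\gamma$ in a reduced root
system $\Sigma\subseteq V^*$. The subscript $M$ marks the corresponding objects
for a Levi subgroup $M$. Parabolics are standard unless called opposite.

For $w\in W_0$ and $\lambda\in\Lambda$, the element $w(\lambda)-\lambda$ lies in
the affine Weyl group, which acts faithfully on $V$. Hence $w$ fixes $\lambda$ as
soon as it fixes $\nu(\lambda)$. In particular, $W_0$ fixes the torsion of
$\Lambda$.

The twisted action \cite[\S5.2]{Hey22} is an action by $R$-algebra automorphisms.
It satisfies $w\star e^\lambda\in q^\Z e^{w(\lambda)}$, and
$w\star e^\lambda=e^\lambda$ if $w(\lambda)=\lambda$. Its restriction to
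$W_{0,M}$ is the twisted action for $M$. All invariants in $A$ refer to it.

\subsection{Parahoric subgroups and root groups}
We use the following standard facts \cite{BT72,BT84,HR10}. For $x\in V$ let $G_x$
be the parahoric subgroup and $G_{x+}$ its pro-unipotent radical. For a subgroup
$X$ put $X_x=X\cap G_x$ and $X_{x+}=X\cap G_{x+}$.

Each root group $U_\gamma$ has a strictly decreasing filtration
$(U_{(\gamma,k)})_{k\in\Z}$. The group $U_{\gamma,x}$ (resp.\ $U_{\gamma,x+}$) is
$U_{(\gamma,k)}$ for the least integer $k\ge-\langle\gamma,x\rangle$ (resp.\
$k>-\langle\gamma,x\rangle$). For a parabolic $P=MU_P$ one has $P_x=M_xU_{P,x}$,
and $U_{P,x}$ is the product of the $U_{\gamma,x}$ with
$\gamma\in\Sigma^+\smallsetminus\Sigma_M$. The group $M_x$ is a parahoric
subgroup of $M$ that depends only on the values of $\Sigma_M$ at $x$. The
quotient $M_x/M_{x+}$ is a finite reductive group. If no root of $U_P$ is
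integral at $x$, then $G_x=U_{P,x}M_x\overline U_{P,x}$, where $\overline U_P$ is
the opposite unipotent radical.

Let $\delta\in\Delta$ and $\gamma\in\Sigma^+\smallsetminus\{\delta\}$ satisfy
$(\gamma,\delta)>0$. List the positive roots of the plane $\R\delta+\R\gamma$ in
angular order as $\gamma_1=\delta,\gamma_2,\dotsc,\gamma_n$, so that
$n\in\{3,4,6\}$. If $\gamma=\gamma_j$, then $s_\delta(\gamma)=\gamma_{j'}$ with
$j'=n+2-j$. We have $j'>j$ and $j'\ge n-1$.

\begin{lem}\label{lem:comm}
Let $x\in V$ with $\langle\delta,x\rangle\in\Z$, and put
$\Gamma_i=U_{\gamma_i,x}\dotsm U_{\gamma_n,x}$. For
$u\in U_{\delta,x}\smallsetminus U_{\delta,x+}$ one has
$U_{\gamma,x}\subseteq u\Gamma_{j'}u^{-1}\cdot\Gamma_{j+1}$.
\end{lem}
\begin{proof}
By the axioms of a valuation \cite[(6.1.2), (6.2.1)]{BT72} there are
$u',u''\in U_{-\delta,x}$ such that $m=u'uu''$ normalizes $T$ and represents
$s_\delta$. The commutator relations show that $U_{-\delta,x}$ normalizes the
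groups $\Gamma_i$ for $i\ge2$, and acts trivially on $\Gamma_j/\Gamma_{j+1}$. Let
$y\in U_{\gamma,x}$. Then $m^{-1}ym\in\Gamma_{j'}$. Hence $u'^{-1}yu'$ lies both
in $u\Gamma_{j'}u^{-1}$ and in $y\Gamma_{j+1}$.
\end{proof}

The next lemma is a weak form of known results on the derived group of $U$,
cf.\ \cite{BH02}.

\begin{lem}\label{lem:dense}
Let $H\subseteq U$ be a closed subgroup that is normalized by $T$ and contains
$U_\delta$ for all $\delta\in\Delta$. Then $H=U$.
\end{lem}
\begin{proof}
We prove $U_\gamma\subseteq H$ by induction on the height of
$\gamma\in\Sigma^+$. If $\gamma$ is not simple, choose $\delta\in\Delta$ with
$(\gamma,\delta)>0$. The roots $\gamma_{j'}$ and $\gamma_n$ have smaller height
than $\gamma$. Given $y\in U_\gamma$, Lemma~\ref{lem:comm} for a suitable $x$
therefore yields $z\in\Gamma_{j+1}$ with $yz\in H$. The roots
$\gamma_{j+1},\dotsc,\gamma_n$ lie strictly on one side of $\R\gamma$. So some
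$a\in T$ centralizes $U_\gamma$ and contracts $\Gamma_{j+1}$. Then
$y=\lim_k a^kyza^{-k}\in H$.
\end{proof}

\subsection{Parabolic Hecke algebras}\label{subsec:Hecke}
The algebra $\HH_P$ is the space of $K_P$-invariants in $R[K_P\backslash P]$, with
the product $\sum r_i(K_Pg_i)\cdot\sum r'_j(K_Pg'_j)=\sum r_ir'_j(K_Pg_ig'_j)$.
Let $(g)_{K_P}$ be the sum of the cosets in $K_PgK_P$. The Iwasawa decomposition
identifies $R[K_P\backslash P]$ with the right $G$-module
$\mathcal V=R[K\backslash G]$. The inclusions $\HH_G\subseteq\HH_P\subseteq\HH_B$
then become $\mathcal V^K\subseteq\mathcal V^{K_P}\subseteq\mathcal V^{K_B}$. The
map $\Theta$ is induced by the projection $B\to Z$.

Let $M^+$ be the monoid of all $m\in M$ with $mK_{U_P}m^{-1}\subseteq K_{U_P}$,
and let $M^-=(M^+)^{-1}$. A central element $a$ of $M$ is \emph{strictly
$M$-positive} if $\langle\gamma,\nu(a)\rangle<0$ for all
$\gamma\in\Sigma^+\smallsetminus\Sigma_M$. Let $C_P^\pm$ be the span of the
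$(m)_{K_P}$ with $m\in M^\pm$. Let $A_P^\pm\subseteq A^{W_{0,M}}$ consist of the
elements that involve only $e^\lambda$ with
$\pm\langle\gamma,\nu(\lambda)\rangle\le0$ for all
$\gamma\in\Sigma^+\smallsetminus\Sigma_M$. We need the following results.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\Theta$ maps $\HH_G$ isomorphically onto $A^{W_0}$. On $\HH_P$
it is the composite of the map $\HH_P\to\HH_M$ induced by $P\to M$ and the Satake
isomorphism $\HH_M\cong A^{W_{0,M}}$. See \cite{HV15} and
\cite[Lemma~5.2, Theorem~5.4]{Hey22}.
\item\label{H2} $C_P^\pm$ is a subalgebra, and $\Theta$ maps it isomorphically
onto $A_P^\pm$. If $X\in\HH_P$ and $a$ is strictly $M$-positive, then
$(a^n)_{K_P}X\in C_P^+$ and $X(a^{-n})_{K_P}\in C_P^-$ for $n\gg0$. See
\cite[Lemma~5.6 and the remark after it]{Hey22}.
\item\label{H3} The map $(g)_{K_P}\mapsto(g^{-1})_{K_P}$ is an anti-involution of
$\HH_P$. It preserves $\HH_G$ and $\Ker\Theta$, and it exchanges $C_P^+$ and
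$C_P^-$. See \cite[Lemmas~2.7 and~5.7]{Hey22}.
\end{enumerate}
In \ref{H2}, the image of $C_P^\pm$ in $\HH_M$ is $\HH_R(K_M,M^\pm)$, because
$(m)_{K_P}$ maps to $(m)_{K_M}$ times a power of $q$. This algebra corresponds to
$A_P^\pm$ by the triangularity of the Satake isomorphism
\cite[Remark~5.5]{Hey22}, since the cone defining $A_P^\pm$ is convex and
$W_{0,M}$-stable.

\subsection{Passage to Levi subgroups}\label{subsec:omega}
Let $R$ be a field of characteristic zero. Let $\DD$ be the convolution algebra
of compactly supported $R$-valued distributions on $P$. It contains $P$, and it
contains the Haar probability measure $[X]$ of each compact subgroup $X$. Put
$\ee=[K_P]$. The map $(K_Pg)\mapsto\ee g$ identifies $R[K_P\backslash P]$ with
$\ee\DD$, and the algebra $\HH_P$ with $\ee\DD\ee$.

Let $Q=LN$ be another parabolic, with unipotent radical $N$. Then $P\cap L$ is a
parabolic of $L$, and $P=K_P(P\cap Q)=(P\cap Q)K_P$. Define
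\[
\omega_Q\colon\ee\DD\longrightarrow R[K_{P\cap L}\backslash P\cap L],\qquad
\ee\,ln\longmapsto[K_{P\cap L}]\,l\quad(l\in P\cap L,\ n\in N).
\]
This is the projection onto the $N$-coinvariants. On $\HH_P$ it is the inclusion
into $\HH_{P\cap Q}$ followed by push-forward to $P\cap L$. Hence it restricts to
an algebra homomorphism $\HH_P\to\HH_{P\cap L}$. This homomorphism is compatible
with $\Theta$ and maps $\HH_G$ into $\HH_L$.

\begin{lem}\label{lem:kernel}
Let $X\in\HH_P$. Then $\omega_Q(X)=0$ if and only if $X[N^\circ]=0$ for some
compact open subgroup $N^\circ\subseteq N$, if and only if $[N^\circ]X=0$ for
some such $N^\circ$.
\end{lem}
\begin{proof}
View $X$ as a $K_P$-bi-invariant function on $P$. The group $N$ is an increasing
union of compact open subgroups. So each condition says that $X$ has integral
zero over all cosets $lN=Nl$ with $l\in P\cap L$.
\end{proof}

By \ref{H1}, the case $Q=P$ describes the kernel of $\Theta$ on $\HH_P$.

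\section{The hypothesis for arbitrary parabolics}\label{sec:hyp}
In this section $R$ is any commutative $\Z[1/p]$-algebra. Consider the
$R$-submodules $\OO_P^+=C_P^+\cdot\HH_G$ and $\OO_P^-=\HH_G\cdot C_P^-$ of
$\HH_P$.

\begin{thm}\label{thm:hyp}
For every parabolic $P$, the maps $\Theta\colon\OO_P^\pm\to A^{W_{0,M}}$ are
bijective.
\end{thm}
\begin{proof}
Let $\overline J=\overline U_P\cap G_{0+}$. Then
$J=\overline JK_P=K_P\overline J$ is a parahoric subgroup with $J\cap P=K_P$. It
contains the Iwahori subgroup $I$ that is obtained in the same way from $B$.

Let $m\in M^-$ and write $K_PmK_P=\bigsqcup_iK_Pg_i$. Since
$m\overline Jm^{-1}\subseteq\overline J$, we have $JmJ=\bigsqcup_iJg_i$. So on
$\mathcal V^J\subseteq\HH_P$, right multiplication by $(m)_{K_P}$ is the Hecke
operator of $JmJ$, and it preserves $\mathcal V^J$. As
$\HH_G\subseteq\mathcal V^J$, we obtain
$\OO_P^-\subseteq\mathcal V^J\subseteq\mathcal V^I$.

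Let $v\in\mathcal V^I$ with $\Theta(v)=0$, and let $a$ be strictly $Z$-positive.
By \ref{H2} for $B$ we have $v\cdot(a^{-n})_{K_B}=0$ for $n\gg0$. By the previous
paragraph, the Hecke operator of $Ia^{-n}I$ kills $v$. Since $q\in R^\times$, the
Iwahori--Matsumoto presentation \cite{Vig16} shows that this operator is
invertible. Hence $v=0$. Thus $\Theta$ is injective on $\OO_P^-$, and by \ref{H3}
also on $\OO_P^+$.

Finally, $A^{W_{0,M}}=A_P^\pm[\xi^{-1}]$ for a suitable monomial
$\xi\in A_P^\pm$. As $\xi^{-1}$ is integral over $A^{W_0}$, it lies in
$A^{W_0}[\xi]$. This gives surjectivity.
\end{proof}

Let $\sigma^\pm\colon A^{W_{0,M}}\to\OO_P^\pm$ be the inverse maps. They send
$A^{W_0}$ to $\HH_G$ and $A_P^\pm$ to $C_P^\pm$. For $z\in A^{W_0}$,
$c^\pm\in A_P^\pm$ and $\phi\in A^{W_{0,M}}$, injectivity gives
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma^+(c^+\phi z)&=\sigma^+(c^+)\,\sigma^+(\phi)\,\sigma^+(z),\\
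\sigma^-(z\phi c^-)&=\sigma^-(z)\,\sigma^-(\phi)\,\sigma^-(c^-).
\end{split}
\end{equation}
We obtain the theorem of Andrianov and Heyer without any hypothesis on $P$.

\begin{cor}\label{cor:AH}
Let $d\in\HH_G[t]$ and $\Theta(d)=\wt f\,\wt g$. If $\wt g\in1+tA_P^-[t]$, then
$d=\sigma^-(\wt f)\sigma^-(\wt g)$. If $\wt f\in1+tA_P^+[t]$, then
$d=\sigma^+(\wt f)\sigma^+(\wt g)$. In both cases the factorization lifts to
$\HH_P$.
\end{cor}
\begin{proof}
The given factor is $W_{0,M}$-invariant and is not a zero divisor, so the other
factor is $W_{0,M}$-invariant too. Now apply \eqref{eq:sigma}.
\end{proof}

\section{The obstruction}\label{sec:obstruction}
From now on $R$ is a field of characteristic zero. We first describe the kind of
module that obstructs a lift.

\begin{defn}
Let $k_0\supseteq R$ be a field and let $k_1,\dotsc,k_l$ be finite extensions of
$k_0$. Put $E=\prod_ik_i[y_i^{\pm1}]$ and $E^+=\prod_ik_i[y_i]$. A \emph{shift
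module} for $P$ consists of an $R$-algebra homomorphism
$\rho\colon A^{W_{0,M}}\to E$, an involution $s$ of the $k_0$-algebra $E$, and a
$k_0$-linear right action of $\HH_P$ on $E^+$, subject to two conditions:
\begin{enumerate}[label=(\alph*)]
\item the images of $A^{W_{0,M}}$, $A_P^+$ and $A^{W_0}$ span $E$, $E^+$ and
$E^s$ over $k_0$, respectively;
\item each $c\in C_P^+$ acts as multiplication by $\rho\Theta(c)$.
\end{enumerate}
We write $w\cdot X$ for the action and put $\overline X=\rho\Theta(X)$.
\end{defn}

\begin{prop}\label{prop:index}
Fix a shift module for $P$. Let $d=fg$ with $d\in\HH_G[t]$ and $f,g\in\HH_P[t]$.
Assume that $\overline d$ is not a zero divisor and that $\overline g(0)=1$. Then
$h=\overline g/\gcd(\overline g,s(\overline g))$ involves no positive power of
any $y_i$.
\end{prop}
\begin{proof}
Let $a$ be strictly $M$-positive, $\xi_0=\Theta((a)_{K_P})$ and
$\xi=\rho(\xi_0)$. Then $E=E^+[\xi^{-1}]$. By \ref{H2}, each $X\in\HH_P$ acts on
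$\xi^nE^+$ as multiplication by $\overline X$ once $n$ is large.

For $\phi\in k_0\otimes_RA^{W_{0,M}}$ and $n\gg0$ we have
$\sigma^+(\phi)=\sigma^+(\xi_0^n\phi)\sigma^+(\xi_0^{-n})$, and the first factor
lies in $k_0\otimes_R C_P^+$. So the action of $\sigma^+(\phi)$ depends only on
$\rho(\phi)$. We obtain operators $\sigma(\phi)$ on $E^+$ for all $\phi\in E$.
Define
\[
\tau\colon E\longrightarrow E^+,\qquad\tau(\phi)=1\cdot\sigma(\phi).
\]
Then $\tau$ is the identity on $E^+$. By \eqref{eq:sigma} it satisfies
$\tau(\phi z)=\tau(\phi)\cdot\sigma(z)$ for $z\in E^s$. Hence
$E=E^+\oplus\mathcal K$, where $\mathcal K=\Ker\tau$ is an $E^s$-submodule. The
ideal $\mathcal KE$ is therefore non-zero in every component, so it contains a
non-zero-divisor $\kappa\in E$.

Now extend scalars from $k_0$ to $k_0(t)$, keeping the notation. Then $E$ is
still a product of principal ideal domains. Write $\overline g=hz$ with
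$z=\gcd(\overline g,s(\overline g))\in E^s$.

\emph{Step 1: $\tau(\overline gE)\subseteq E^+\cdot g$.} The algebra
$E/\overline fE$ is finite-dimensional, so $\xi$ is invertible in the image of
$E^+$. Hence $E=\xi^nE^++\overline fE$ for all $n$. For $w\in\xi^nE^+$ and
$n\gg0$ we have $\tau(w\overline g)=w\cdot g$. For $\phi\in E$ we have
$\tau(\phi\overline f\overline g)=\tau(\phi)\cdot d=(\tau(\phi)\cdot f)\cdot g$.

\emph{Step 2: $\tau(hE)=E^+$.} The elements $h$ and $s(h)$ are coprime. Given
$\phi\in E$, choose $\phi'\in s(h)E$ with $\phi'\equiv\phi$ modulo $h$. Then
$\phi'+s(\phi')\equiv\phi$ modulo $h$. Thus $E=E^s+hE$, and so
$\mathcal K+hE\supseteq\mathcal KE+hE\supseteq\kappa E+hE$. Since $h(0)=1$ and
$\kappa$ does not involve $t$, these two elements are coprime. Hence
$\mathcal K+hE=E$.

\emph{Step 3.} The first two steps give
$E^+\cdot\sigma(z)=\tau(hzE)\subseteq E^+\cdot g$. The operator $\sigma(z)$ is
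injective, because it is a polynomial in $t$ with constant term $1$. Put
$\ind=\dim\Coker-\dim\Ker$. An operator on $E^+$ that agrees on some $\xi^nE^+$
with multiplication by a non-zero-divisor $\phi$ has finite index
$\sum_i[k_i:k_0]\deg_i\phi$. Here $\deg_i\phi$ is the highest exponent of $y_i$
in the $i$-th component of $\phi$. This applies to $g$ and to $\sigma(z)$, and we
have
\[
\ind g\le\dim\Coker g\le\dim\Coker\sigma(z)=\ind\sigma(z).
\]
Therefore $\sum_i[k_i:k_0]\deg_ih\le0$. Each $\deg_ih$ is non-negative, since
$h(0)=1$. So all of them vanish.
\end{proof}

\begin{cor}\label{cor:necessary}
Let $d=fg$ with $d\in\HH_G[t]$ and $f,g\in\HH_B[t]$. If $\Theta(d)$ is not a zero
divisor and $\Theta(g)$ has constant term $1$, then $\Theta(g)$ is weakly
dominant.
\end{cor}
\begin{proof}
Fix $\alpha\in\Delta$. Applying $\omega_Q$ for the parabolic with
$\Delta_L=\{\alpha\}$, we may assume that $\Delta=\{\alpha\}$. We may also
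enlarge $R$, so that $U$ has a non-trivial smooth character
$\psi\colon U\to R^\times$.

The left $(U,\psi)$-coinvariants of $\DD\ee=R[B/K_B]$ form a right
$\HH_B$-module $\mathcal W$. A basis is given by the classes $w_\lambda$ of
$z\ee$, for those $\lambda=zK_Z$ such that $\psi$ is trivial on $zK_Uz^{-1}$.
These $\lambda$ form a translate of the monoid
$\{\lambda\mid\langle\alpha,\nu(\lambda)\rangle\le0\}$. For $z'\in Z^+$ with
class $\lambda'$ we have $z\ee\cdot\ee z'\ee=[zK_Uz^{-1}]zz'\ee$, and hence
$w_\lambda\cdot(z')_{K_B}=w_{\lambda+\lambda'}$. So $\mathcal W$ is free of rank
one over $C_B^+$.

Let $\Lambda_0\subseteq\Lambda$ be the lattice obtained by evaluating the central
cocharacters of $G$ at a uniformizer. It has finite index in $\Ker\nu$, and
$R[\Lambda_0]$ is central in $\HH_B$. Let $k_0$ be the fraction field of
$R[\Lambda_0]$. Since $\Lambda\cong\Ker\nu\oplus\Z$, the algebra
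$E=A\otimes_{R[\Lambda_0]}k_0$ has the required form. The module
$\mathcal W\otimes_{R[\Lambda_0]}k_0\cong E^+$ is a shift module, with
$s=s_\alpha$. Proposition~\ref{prop:index} now gives the condition at $\alpha$.
\end{proof}

\section{Reduction to simple roots}\label{sec:walls}
Fix a parabolic $P=MU_P$ and put $\Delta^P=\Delta\smallsetminus\Delta_M$. For
$\alpha\in\Delta^P$ let $Q_\alpha=L_\alpha N_\alpha$ be the parabolic with
\[
\Delta_{L_\alpha}=\{\alpha\}\cup\{\beta\in\Delta_M\mid(\alpha,\beta)=0\}.
\]
Then $P\cap L_\alpha=(M\cap L_\alpha)U_\alpha$. Since $\alpha$ is antidominant
for $\Delta_M$, its stabilizer in $W_{0,M}$ is $W_{0,M\cap L_\alpha}$. We write
$\HH_\alpha=\HH_{P\cap L_\alpha}$ and $\omega_\alpha=\omega_{Q_\alpha}$.

\subsection{A family of idempotents}
Let $\mathsf X$ be the set of $x\in V$ at which $\Delta_M$ vanishes and
$\Delta^P$ takes integer values. Let $\mathsf X^+$ be the subset where these
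integers are positive. Note that $M_x=K_M$ for $x\in\mathsf X$.

Fix $\alpha\in\Delta^P$ and $x\in\mathsf X$, and write $L=L_\alpha$ and
$N=N_\alpha$. Let $\overline N$ be the intersection of $P$ with the unipotent
radical opposite to $N$. It lies in $M$ and is normalized by $P\cap L$. Choose a
strictly $L$-positive element $b$ and consider the line
\[
y(s)=x-s\nu(b),\qquad s\in\R.
\]
Along it the roots of $L$ are constant and the roots of $N$ increase strictly. So
$N_{y(s)}$ grows and $\overline N_{y(s)}$ shrinks. Call $s$ \emph{generic} if no
root of $N$ is integral at $y(s)$. For generic $s$ we have
\[
P_{y(s)}=N_{y(s)}\,K_{M\cap L}\,U_{\alpha,x}\,\overline N_{y(s)}.
\]
Replacing $U_{\alpha,x}$ by $U_{\alpha,x+}$ gives a subgroup $P'_s$. Indeed,
$P'_s=P_{y'}$, where $y'$ arises from $y(s)$ by slightly lowering the value of
$\alpha$ and keeping the other simple roots fixed. Define idempotents of $\DD$ by
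\begin{align*}
\theta_x&=[K_{M\cap L}]\bigl([U_{\alpha,x+}]-[U_{\alpha,x}]\bigr),\\
\eta(s)&=[P'_s]-[P_{y(s)}]
=[N_{y(s)}]\,\theta_x\,[\overline N_{y(s)}]
=[\overline N_{y(s)}]\,\theta_x\,[N_{y(s)}].
\end{align*}
Here $\theta_x$ commutes with both outer factors. For generic
$s\le s'\le s''$ these formulas give
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta(s)[U_{\alpha,x}]=0,\qquad\eta(s)\,b=b\,\eta(s+1),\\
\eta(s'')\eta(s')\eta(s)=\eta(s'')\eta(s).
\end{gathered}
\end{equation}
Below, $\epsilon>0$ is a sufficiently small number.

\begin{lem}\label{lem:eta}
\begin{enumerate}[label=(\roman*)]
\item Let $s\in\R$, $y=y(s)$ and $k\in M_y$. Then $\eta(s+\epsilon)k[N_y]$ equals
$\eta(s+\epsilon)$ if $k\in M_{y(s+\epsilon)}$, and it is zero otherwise. Moreover,
$\eta(s+\epsilon)k[N_{\alpha',y}]=0$ for all
$\alpha'\in\Delta^P\smallsetminus\{\alpha\}$.
\item For generic $s\le s'$ one has
$\eta(s')\eta(s)\eta(s')\in\Q^\times\eta(s')$.
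\end{enumerate}
\end{lem}
\begin{proof}
(i) The group $P'_{s+\epsilon}$ contains $M_{y(s+\epsilon)}$ and $N_y$, which
gives the first case. In general, the Bruhat decomposition of $M_y/M_{y+}$ gives
$k=k_1nu$, where $k_1\in M_{y(s+\epsilon)}$, $u\in(U\cap M)_y$, and $n\in M_y$
represents some $w\in W_{0,M}$. The element $u$ normalizes $N_y$ and
$N_{\alpha',y}$.

If $w(\alpha)=\alpha$, then $n\in K_{M\cap L}$ and so $k\in M_{y(s+\epsilon)}$.
Otherwise $w^{-1}(\alpha)$ is a root of $U_P$ other than $\alpha$, hence a root
of $N$. Then $nN_yn^{-1}\supseteq U_{\alpha,x}$, and the product vanishes by
\eqref{eq:eta}. The last assertion follows in the same way, because
$w^{-1}(\alpha)$ is always a root of $N_{\alpha'}$.

(ii) Let $s_0\in\R$ and $y=y(s_0)$. By (i), the element
\[
\eta(s_0+\epsilon)\eta(s_0-\epsilon)\eta(s_0+\epsilon)
=\eta(s_0+\epsilon)[\overline N_y][N_y]\eta(s_0+\epsilon)
\]
is a positive rational multiple of $\eta(s_0+\epsilon)$. Let
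$\eta_0,\dotsc,\eta_r$ be the successive values of $\eta$ at the generic points
of $[s,s']$. By \eqref{eq:eta} and its mirror image,
\[
\eta_r\eta_0\eta_r=\eta_r\dotsm\eta_1\eta_0\eta_1\dotsm\eta_r.
\]
This product collapses from the middle to a non-zero rational multiple of
$\eta_r$.
\end{proof}

Now let $x\in\mathsf X^+$ and write $\eta_x=\eta(\epsilon)$. Then
$K_{U_P}\subseteq P'_\epsilon$, so $\eta_x\ee=\eta_x[K_M]$. Put
$c=(K_M:M_{y(\epsilon)})^{-1}$, which does not depend on $x$.
Lemma~\ref{lem:eta}(i) gives
\begin{equation}\label{eq:eta-e}
\eta_x\ee[N_x]=\eta_x\ee\eta_x=c\,\eta_x,\qquad
\eta_x\ee[N_{\alpha',x}]=0\quad(\alpha'\ne\alpha).
\end{equation}
Hence $D\mapsto c^{-1}\ee D\ee$ is a multiplicative map
$\eta_x\DD\eta_x\to\HH_P$. By Lemma~\ref{lem:eta}(ii), the product
\[
(\eta_xb\eta_x)(\eta_xb^{-1}\eta_x)=\eta(\epsilon)\eta(\epsilon-1)\eta(\epsilon)
\]
is a non-zero rational multiple of $\eta_x$. So for a suitable $c'\in\Q^\times$
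the elements
\[
\widehat\eta=\widehat\eta_{\alpha,x}=c^{-1}\ee\eta_x\ee,\qquad
S=c^{-1}\ee\eta_xb^{-1}\eta_x\ee,\qquad S'=c'\,\ee\eta_xb\eta_x\ee
\]
satisfy
\begin{equation}\label{eq:S}
\widehat\eta^{\,2}=\widehat\eta,\qquad\Theta(\widehat\eta)=0,\qquad
S,S'\in\widehat\eta\,\HH_P\,\widehat\eta,\qquad S'S=\widehat\eta.
\end{equation}

\begin{lem}\label{lem:nilpotent}
If $X\in\HH_P$ and $\omega_\alpha(X)=0$, then $S'^{\,n}X=0$ for $n\gg0$.
\end{lem}
\begin{proof}
By \eqref{eq:eta} we have $(\eta_xb\eta_x)^n=b^n\eta(n+\epsilon)\eta(\epsilon)$.
Since $\overline N_{y(\epsilon)}\subseteq K_P$, we also have
$\eta(n+\epsilon)\eta(\epsilon)\ee=\eta(n+\epsilon)\ee$. So $S'^{\,n}X$ is a
multiple of $\ee b^n\eta(n+\epsilon)[N_{y(n)}]X$. This vanishes for $n\gg0$ by
Lemma~\ref{lem:kernel}.
\end{proof}

\begin{lem}\label{lem:CRT}
Let $Y\in\HH_\alpha$ with $\Theta(Y)=0$. Then there is $X\in\HH_P$ with
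$\omega_\alpha(X)=Y$ and $\omega_{\alpha'}(X)=0$ for all
$\alpha'\in\Delta^P\smallsetminus\{\alpha\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:kernel}, applied to $L$, the element $Y$ is killed on both
sides by $[U_{(\alpha,-n)}]$ for some $n>0$. The idempotent $\theta_x$ depends
only on $\langle\alpha,x\rangle$. Its sum over the values $1,\dotsc,n$ is
$[K_{P\cap L}]-[K_{M\cap L}U_{(\alpha,-n)}]$. Hence we may assume that
$Y=\theta_xl\theta_{x'}$ with $x,x'\in\mathsf X^+$ and $l\in P\cap L$.

The group $\overline N^\circ=\overline N_{y(\epsilon)}$ is the same for $x$ and
$x'$. Suppose first that $l\overline N^\circ l^{-1}\subseteq\overline N^\circ$,
and put $X=c^{-1}\ee\eta_xl\eta_{x'}\ee$. By \eqref{eq:eta-e} we have
$\omega_{\alpha'}(X)=0$ and
\[
X[N_{x'}]=\ee\eta_x\,l\,[\overline N^\circ]\theta_{x'}[N_{x'}]
=\ee\,\theta_x[N_x]\,l\,\theta_{x'}[N_{x'}].
\]
Thus $\omega_\alpha(X)=Y$.

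In particular, $\omega_\alpha(\widehat\eta)=\theta_x$ and
$\omega_\alpha(S)=b^{-1}\theta_x$. By \eqref{eq:S} this forces
$\omega_\alpha(S')=b\theta_x$. For general $l$, the first case applies to
$b^{-n}l$ when $n\gg0$. We multiply the resulting element on the left by
$S'^{\,n}$.
\end{proof}

\subsection{Generators of the kernel}
The next proposition is the only place where the assumption on $P$ enters.

\begin{prop}\label{prop:generate}
If $P$ is locally cominuscule, then the elements $\widehat\eta_{\alpha,x}$, for
$\alpha\in\Delta^P$ and $x\in\mathsf X^+$, generate $\HH_P\cap\Ker\Theta$ as a
two-sided ideal of $\HH_P$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the ideal they generate. Consider the smooth representation
$\pi=\DD\ee/\DD\mathcal N$ of $P$. It satisfies $\pi^{K_P}=\HH_P/\mathcal N$. By
Lemma~\ref{lem:kernel} it suffices to show that $U_P$ fixes every
$v\in\pi^{K_M}$.

For $x\in\mathsf X^+$ and $D\in\DD$, equation \eqref{eq:eta-e} gives
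$c\,\eta_xD\ee=\eta_x\widehat\eta\cdot\ee\eta_xD\ee\in\DD\mathcal N$. Thus
$\eta(\epsilon)\pi=0$. Conjugation by the center of $M$ extends this to all
$x\in\mathsf X$. Conjugation by $b$ gives $\eta(\epsilon-1)\pi=0$, and then
Lemma~\ref{lem:eta}(ii) gives $\eta(-\epsilon)\pi=0$. Since
$P'_{-\epsilon}\subseteq K_MU_{P,x+}$, we conclude, for all $x\in\mathsf X$ and
$\alpha\in\Delta^P$:
\begin{equation}\label{eq:cross}
\text{if $U_{P,x+}$ fixes $v\in\pi^{K_M}$, then so does $U_{\alpha,x}$.}
\end{equation}

Fix $v\in\pi^{K_M}$ and $\alpha\in\Delta^P$. Put
$\Psi=\Sigma\cap(\alpha+\Z\Delta_M)$. Suppose that $v$ is fixed by
$U_{(\gamma,1-k)}$ for all $\gamma\in\Psi$, as it is for $k\ll0$. We show that
the same holds for $U_{(\gamma,-k)}$.

Choose $x\in\mathsf X$ with $\langle\alpha,x\rangle=k$ and
$\langle\alpha',x\rangle\ll0$ for the other $\alpha'\in\Delta^P$. Since $P$ is
locally cominuscule, each root of $U_P$ outside $\Psi$ involves some such
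$\alpha'$. So $U_{P,x+}$ fixes $v$. By \eqref{eq:cross} and conjugation by $K_M$,
the group $U_{\gamma,x}=U_{(\gamma,-k)}$ fixes $v$ for all
$\gamma\in W_{0,M}\alpha$.

Let $\gamma\in\Psi\smallsetminus W_{0,M}\alpha$. After conjugating we may assume
that $\gamma$ is antidominant for $\Delta_M$. Then
$(\gamma,\alpha)\ge(\gamma,\gamma)>0$, so $\gamma-\alpha$ is a positive root of
$M$. In the notation of Lemma~\ref{lem:comm}, with $\delta=\alpha$, we have
$\gamma_n=\gamma-\alpha$ and
$\gamma_{n-1}=s_{\gamma_n}(\alpha)\in W_{0,M}\alpha$. Hence $j<n-1$. The case
$n=6$ is excluded, because then some root would contain $\alpha$ with coefficient
at least $2$. So $n=4$ and $j=2$. Now $\Gamma_3$ and $U_{\alpha,x}$ fix $v$, and
Lemma~\ref{lem:comm} shows that $U_{\gamma,x}$ does too.

By induction on $k$, the vector $v$ is fixed by
$U^\alpha=\prod_{\gamma\in\Psi}U_\gamma$. This group is the intersection of $U_P$
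with the Levi subgroup attached to $\Delta_M\cup\{\alpha\}$, so it is normalized
by $M$. Let $H\subseteq U_P$ be the closed subgroup generated by all $U^\alpha$.
It fixes $v$. Lemma~\ref{lem:dense}, applied to $H\cdot(U\cap M)$, gives $H=U_P$.
\end{proof}

\subsection{The reduction theorem}
\begin{thm}\label{thm:walls}
Let $P$ be locally cominuscule, let $d\in\HH_G[t]$, and let
$\Theta(d)=\wt f_1\dotsm\wt f_r$ with $r\ge2$ and non-zero
$\wt f_i\in A^{W_{0,M}}[t]$. This factorization lifts to $\HH_P$ if and only if,
for each $\alpha\in\Delta^P$, it lifts to a factorization of $\omega_\alpha(d)$
over $\HH_\alpha$.
\end{thm}
\begin{proof}
The condition is clearly necessary. Conversely, suppose that
$\omega_\alpha(d)=f_{1,\alpha}\dotsm f_{r,\alpha}$ are lifts. Put
$n_i=\deg\wt f_i$. Start from $\sigma^+(\wt f_i)$ and correct its coefficients by
Lemma~\ref{lem:CRT}. This yields $f_i\in\HH_P[t]$ of degree $n_i$ with
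$\Theta(f_i)=\wt f_i$ and $\omega_\alpha(f_i)=f_{i,\alpha}$ for all $\alpha$. The
error $d-f_1\dotsm f_r$ has degree at most $\sum_in_i$. Its coefficients lie in
the ideal
\[
\mathcal I=\{X\in\HH_P\mid\Theta(X)=0\text{ and }\omega_\alpha(X)=0
\text{ for all }\alpha\in\Delta^P\}.
\]

\emph{Step 1: every $X\in\mathcal I$ is a finite sum of elements
$X_1(1-uu')X_2$, where $X_1,X_2,u,u'\in\HH_P$, $u'u=1$ and
$\Theta(u)=\Theta(u')=1$.}

By Lemma~\ref{lem:kernel} we have $X=(\ee-[P_x])X$ for a suitable
$x\in\mathsf X^+$, and $\ee-[P_x]$ lies in $\HH_P\cap\Ker\Theta$. By
Proposition~\ref{prop:generate}, $X$ is therefore a sum of elements
$X_1\widehat\eta X_2$, where $X_2\in\mathcal I$ and $\widehat\eta$ is one of the
generators. For such a term, Lemma~\ref{lem:nilpotent} provides $n\ge1$ with
$S'^{\,n}X_2=0$. Put
\[
u=1-\widehat\eta+S^n,\qquad u'=1-\widehat\eta+S'^{\,n}.
\]
By \eqref{eq:S} we have $u'u=1$ and $\Theta(u)=\Theta(u')=1$. Moreover,
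$(1-uu')X_2=(\widehat\eta-S^nS'^{\,n})X_2=\widehat\eta X_2$.

\emph{Step 2: absorbing one term.} Let $X_1,X_2,u,u'$ be as in Step~1, and let
$m=\sum_im_i$ with $0\le m_i\le n_i$. The element $\varepsilon=1-uu'$ is an
idempotent with $u'\varepsilon=\varepsilon u=0$ and $\Theta(\varepsilon)=0$. Put
\begin{align*}
f'_1&=f_1u'+X_1\varepsilon\,t^{m_1},\\
f'_i&=uf_iu'+\varepsilon\,t^{m_i}\qquad(1<i<r),\\
f'_r&=uf_r+\varepsilon X_2\,t^{m_r}.
\end{align*}
Then $\Theta(f'_i)=\wt f_i$, $\deg f'_i=n_i$, and
\[
f'_1\dotsm f'_r=f_1\dotsm f_r+X_1\varepsilon X_2\,t^m.
\]
By Step~1, finitely many such modifications remove the error.
\end{proof}

\section{Decomposition of Hecke polynomials}\label{sec:decomp}
\subsection{The criterion}\label{subsec:criterion}
\begin{proof}[Proof of Theorem~\ref{intro:main}]
Clearly (i) implies (ii), and (ii) implies (iii) by
Corollary~\ref{cor:necessary}. Assume (iii). Fix $\alpha\in\Delta^P$ and put
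$L=L_\alpha$. By Theorem~\ref{thm:walls} it suffices to lift the factorization
to $\HH_\alpha$.

We have $W_{0,L}=\langle s_\alpha\rangle\times W_{0,M\cap L}$, and this group
fixes $z=\gcd(\wt g,s_\alpha\star\wt g)$. Hence it fixes
$\wt f\,\wt g_\alpha=\Theta(d)/z$. By (iii) we have
$\wt g_\alpha\in1+tA^-_{P\cap L}[t]$. Let $\sigma^-$ be the map of
\S\ref{sec:hyp} for the parabolic $P\cap L$ of $L$. Corollary~\ref{cor:AH} gives
\[
\omega_\alpha(d)=\sigma^-(\wt f\,\wt g_\alpha)\,\sigma^-(z)
=\sigma^-(\wt f)\cdot\bigl(\sigma^-(\wt g_\alpha)\sigma^-(z)\bigr).
\]

It remains to check the degree of the second factor. The primitive idempotents
$\varepsilon_i$ of $A$ are supported on the torsion of $\Lambda$, so they lie in
$A^{W_{0,L}}\cap A^-_{P\cap L}$. The second factor therefore equals
$\sum_i\sigma^-(\varepsilon_i\wt g_\alpha)\sigma^-(\varepsilon_iz)$. As
$\varepsilon_iA$ is a domain, the $i$-th summand has degree
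$\deg(\varepsilon_i\wt g)$. So the degree is $\deg\wt g$.
\end{proof}

For $\chi_\lambda$ the criterion is combinatorial. Let
$\Omega\subseteq W_0\lambda$. Then $\prod_{\mu\in\Omega}(1-x_\mu t)$ lifts to a
right factor of $\chi_\lambda$ over $\HH_B$ if and only if
$s_\alpha(\mu)\in\Omega$ whenever $\mu\in\Omega$, $\alpha\in\Delta$ and
$\langle\alpha,\nu(\mu)\rangle<0$.

The next result holds for all parabolics. When $\Lambda$ is torsion-free, it
applies to every $\wt g$ that is irreducible in $A[t]$, in particular to linear
factors.

\begin{cor}\label{cor:irred}
Let $P$ be arbitrary, and let $d$, $\wt f$, $\wt g$ be as in
Theorem~\ref{intro:main}. Assume that for each $\alpha\in\Delta$ the polynomial
$s_\alpha\star\wt g$ is equal to $\wt g$ or coprime to it. Then the factorization
lifts to $\HH_P$ if and only if $\wt g\in A_Q^-[t]$ for some parabolic
$Q\supseteq P$. In that case there is a lift with $g(0)=1$.
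\end{cor}
\begin{proof}
Corollary~\ref{cor:AH} for $Q$ gives sufficiency and the last assertion. Suppose
that a lift exists. Define $Q=LN$ by
$\Delta_L=\{\alpha\in\Delta\mid s_\alpha\star\wt g=\wt g\}$. By
Corollary~\ref{cor:necessary}, each $e^\lambda$ occurring in $\wt g$ satisfies
$\langle\alpha,\nu(\lambda)\rangle\ge0$ for $\alpha\notin\Delta_L$. The set of
these $\lambda$ is $W_{0,L}$-stable. Hence each $\nu(\lambda)$ is
$W_{0,L}$-conjugate to a dominant vector, and so $\wt g\in A_Q^-[t]$.
\end{proof}

\subsection{The example of the Klingen parabolic}
Let $G=\Sp_4(\Q_p)$ with $p$ odd, let $K=\Sp_4(\Z_p)$, and let $R=\C$. The simple
roots are $\alpha=e_1-e_2$ and $\beta=2e_2$. Let $P$ be the parabolic with
$\Delta_M=\{\beta\}$. Then $M=\GL_1\times\SL_2$, and $U_P$ is a Heisenberg group.
We have $A=\C[x_1^{\pm1},x_2^{\pm1}]$, where $x_i$ is a multiple of the monomial
with $\nu$-value $e_i$. We scale the $x_i$ so that $W_0$ acts by permuting and
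inverting them. Put
\begin{align*}
\wt f&=\prod_\pm(1-x_1^{-2}x_2^{\pm1}t)(1-x_1x_2^{\pm2}t),\\
\wt g&=\prod_\pm(1-x_1^{2}x_2^{\pm1}t)(1-x_1^{-1}x_2^{\pm2}t).
\end{align*}
Both polynomials are $W_{0,M}$-invariant. Their product is $W_0$-invariant, so it
equals $\Theta(d)$ for some $d\in\HH_G[t]$.

\begin{prop}\label{prop:Klingen}
The factorization $\Theta(d)=\wt f\,\wt g$ lifts to $\HH_B$. It does not lift to
$\HH_P$, even if the condition on the degrees is dropped.
\end{prop}
\begin{proof}
We have $\wt g_\beta=1$ and
$\wt g_\alpha=(1-x_1^2x_2t)(1-x_1^{-1}x_2^{-2}t)$. So $\wt g$ is weakly dominant,
and Theorem~\ref{intro:main} gives the first assertion.

For the second we construct a shift module for $P$. Let $\psi$ be a character of
$\Q_p$ with kernel $\Z_p$, and let $\zeta\in\Z_p^\times$ be a non-square. Take
the Weil representation of $\wt{\SL}_2\ltimes U_P$ attached to $\psi$, and tensor
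it with the Weil representation of $\wt{\SL}_2$ attached to
$\psi(-\zeta\,\cdot)$. The result is a representation $\pi$ of
$P^1=\SL_2\ltimes U_P$ on $C_c^\infty(\Q_p^2)$. We use its standard description
\cite[Ch.~2]{MVW87}:
\begin{itemize}
\item the center of $U_P$ acts by $\psi$;
\item the upper unipotent matrix with entry $r$ acts as multiplication by the
function $(v_1,v_2)\mapsto\psi(r(v_1^2-\zeta v_2^2))$;
\item the Weyl element acts by a Fourier transform for which $\Z_p^2$ is
self-dual;
\item the characteristic function $\varphi_0$ of $\Z_p^2$ is fixed by
$K\cap P^1$.
\end{itemize}
The form $v_1^2-\zeta v_2^2$ is integral only on $\Z_p^2$. So an
$\SL_2(\Z_p)$-fixed function and its Fourier transform are both supported on
$\Z_p^2$. Hence $\pi^{\SL_2(\Z_p)}=\C\varphi_0$.

Let $a=(p,1)\in M$, and let $\mathcal W=(\pi\otimes\DD\ee)_{P^1}$, a right
$\HH_P$-module. It is the direct sum, over $n\in\Z$, of the coinvariants of $\pi$
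under the compact groups $\SL_2(\Z_p)\ltimes a^nK_{U_P}a^{-n}$. For $n<0$ the
summand vanishes, because $\psi$ is non-trivial on $p^{2n}\Z_p$. For $n\ge0$ it
is the line spanned by the class $w_n$ of $\varphi_0\otimes a^n\ee$.

The algebra $C_P^+$ is spanned by elements $\ee a^jY$, with $j\ge0$ and $Y$ in the
spherical Hecke algebra of $\SL_2$. Such an element sends $w_n$ to
$\chi(Y)w_{n+j}$, where $\chi$ is the character determined by the line
$\C\varphi_0$. Under the Satake isomorphism, $\chi$ is evaluation at $x_2=c$ for
some $c\in\C^\times$. So $\mathcal W$ is a shift module with
\[
k_0=\C,\qquad E^+=\C[x_1^{-1}],\qquad s(x_1)=x_1^{-1},\qquad
\rho\colon x_2\mapsto c.
\]
The polynomial $\rho(\wt g)$ is coprime to $s\rho(\wt g)=\rho(\wt f)$, and it
involves positive powers of $x_1^{-1}$. By Proposition~\ref{prop:index} there is
no lift.
\end{proof}

\subsection{Linear factors}\label{subsec:linear}
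Fix $P$ and $\alpha\in\Delta^P$, and put $L=L_\alpha$. We identify
$C=C^+_{P\cap L}$ with $A^+_{P\cap L}$ by means of $\Theta$. Let
$\mathcal B\subseteq\HH_\alpha$ be the subalgebra generated by $C$ and $\HH_L$.
For $v\in\mathcal B[t]$ write $\wt v=\Theta(v)$. Let $\mathcal P$ be the set of
$v\in1+t\mathcal B[t]$ with $\deg v=\deg\wt v$. Given $c\in C$, call $v$
\emph{$c$-regular} if $cv\in C[t]$. In that case $cv=c\wt v$.

The following lemma interchanges two factors without raising their degrees.

\begin{lem}\label{lem:swap}
Let $u,v\in\mathcal P$ and $c\in C$. Assume that $c$ and the leading coefficient
$\beta$ of $\wt v$ are units of $A$, and that $m=\beta^{-1}\wt v$ lies in $C[t]$.
Put $c'=c\beta^{-1}\in C$. Suppose that $v$ is $c'$-regular, $u$ is $c$-regular,
and $u-1\in\mathcal B[t]c$. Then $vu=u'v'$ for $c'$-regular
$u',v'\in\mathcal P$ with $\Theta(u')=\wt u$, $\Theta(v')=\wt v$ and
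$u'-1\in\mathcal B[t]c'$.
\end{lem}
\begin{proof}
Write $u=1+u_1c$ with $u_1\in t\mathcal B[t]$ and $\deg u_1\le\deg u$. Dividing
$t^{-1}vu_1$ on the right by the monic polynomial $m$, we get
\[
vu_1=Ym+Y',\qquad Y,Y'\in t\mathcal B[t],\quad\deg Y\le\deg u,\quad
\deg Y'\le\deg v.
\]
Multiply by $c'$ on the left and by $c$ on the right. Since $c'v=mc$ and
$c(u-1)=(\wt u-1)c$, this gives
\[
(\wt u-1)c\cdot m=(c'Yc)\,m+c'Y'c.
\]
By uniqueness of the division, $c'Yc=(\wt u-1)c$ and $c'Y'c=0$.

Put $u'=1+Yc'$ and $v'=v+Y'c$. Then $c'u'=\wt uc'$ and $c'v'=mc$. Hence $u'$ and
$v'$ are $c'$-regular and have the required images and degrees. Finally,
$u'v'=v+Y'c+Ymc=v+vu_1c=vu$.
\end{proof}

\begin{prop}\label{prop:queue}
Let $P$ be locally cominuscule, and let
$\iota\colon W_0\lambda\to\{1,\dotsc,r\}$ be constant on $W_{0,M}$-orbits. Assume
that for all $\alpha\in\Delta^P$ and all $\mu,\mu'\in W_0\lambda$ with
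$\langle\alpha,\nu(\mu)\rangle<0$ and $\langle\alpha,\nu(\mu')\rangle<0$ one has
\begin{equation}\label{eq:queue}
\iota(\mu)\le\iota(s_\alpha\mu),\qquad\text{and}\qquad
\iota(\mu)<\iota(\mu')\ \Longrightarrow\ \iota(s_\alpha\mu)\le\iota(s_\alpha\mu').
\end{equation}
Put $\wt f_i=\prod_{\iota(\mu)=i}(1-x_\mu t)$. Then the factorization
$\Theta(\chi_\lambda)=\wt f_1\dotsm\wt f_r$ lifts to $\HH_P$.
\end{prop}
\begin{proof}
The case $r=1$ is trivial. By Theorem~\ref{thm:walls} we may fix $\alpha$ and
work in $\mathcal B$. Refine the factorization according to the orbits of
$W_{0,M\cap L}$. All leading coefficients are units, so it suffices to lift the
refinement. The factors with $\langle\alpha,\nu(\mu)\rangle=0$ lift to
polynomials over $C\cap\HH_L$, by Theorem~\ref{thm:hyp}. These are central in
$\mathcal B[t]$, so we may omit them.

Let $\wt u_1,\dotsc,\wt u_n$ be the factors with
$\langle\alpha,\nu(\mu)\rangle<0$, numbered in lexicographic order of the pairs
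$(\iota(\mu),\iota(s_\alpha\mu))$. The remaining factors are the
$\wt v_i=s_\alpha\star\wt u_i$. By \eqref{eq:queue} we can order the refinement
so that the $\wt u_i$ occur in increasing order, the $\wt v_i$ occur in
increasing order, and each $\wt u_i$ precedes $\wt v_i$.

Let $\beta_i$ be the leading coefficient of $\wt v_i$. Then $\wt u_i$ and
$\beta_i^{-1}\wt v_i$ lie in $C[t]$. Put $u_i=\sigma^+(\wt u_i)$ and
$v_i=\sigma^+(\wt v_i)$, where $\sigma^+$ refers to $P\cap L\subseteq L$. By
\eqref{eq:sigma}, the polynomial $v_i$ is $\beta_i^{-1}$-regular, and $u_iv_i$ is
the element of $\HH_L[t]$ with image $\wt u_i\wt v_i$.

We prove the following by induction on $k$. The product $u_1v_1\dotsm u_kv_k$ is
a product of lifts in $\mathcal P$ of the $\wt u_i$ and $\wt v_i$ with $i\le k$,
in the prescribed order. Moreover, if $\wt v_i$ comes after $\wt u_k$, then its
lift is $(\beta_i\dotsm\beta_k)^{-1}$-regular.

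This is clear for $k=1$. For the induction step, multiply on the right by
$u_{k+1}v_{k+1}$. The earlier factors that should come after $\wt u_{k+1}$ form a
terminal segment $\wt v_j,\dotsc,\wt v_k$, possibly empty. Move $u_{k+1}$ to the
left past their lifts by Lemma~\ref{lem:swap}, taking successively
$c=1,\ \beta_k^{-1},\ (\beta_{k-1}\beta_k)^{-1},\dotsc$. The new lift of
$\wt v_i$ is again $(\beta_i\dotsm\beta_k)^{-1}$-regular. It is then also
$(\beta_i\dotsm\beta_{k+1})^{-1}$-regular, which completes the induction. The
case $k=n$ is the assertion.
\end{proof}

\begin{lem}\label{lem:order}
Assume that all components of $\Sigma$ are of type $A$, $B$, $C$, $D$ or $G_2$.
Then $W_0$ has a total order $\prec$ with the following property. If
$w\prec w'$, and if $s$ is a simple reflection with $\ell(sw)>\ell(w)$ and
$\ell(sw')>\ell(w')$, then $sw\prec sw'$.
\end{lem}
\begin{proof}
We argue by induction on the rank. Let $\varpi$ be the first fundamental weight
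of one component, in the numbering of \cite{Bourbaki}. Order its orbit as
$e_1,\dotsc,e_{n+1}$ in type $A_n$, and as $e_1,\dotsc,e_n,-e_n,\dotsc,-e_1$ in
types $B_n$, $C_n$ and $D_n$. In type $G_2$ order the six short roots by
decreasing height. Inspection shows that each simple reflection $s_\alpha$ is
strictly increasing on the set of $v\in W_0\varpi$ with $(\alpha,v)\ge0$.

The stabilizer $W'$ of $\varpi$ is a standard parabolic subgroup, and it carries
an order by induction. Write $w=w_1w_2$, where $w_2\in W'$ and $w_1$ is minimal
in $wW'$. Compare elements first by $w\varpi$ and then by $w_2$.

Let $w$, $w'$ and $s=s_\alpha$ be as in the statement. Then
$(\alpha,w\varpi)\ge0$ and $(\alpha,w'\varpi)\ge0$. This settles the case
$w\varpi\ne w'\varpi$. Otherwise $w_1=w'_1$. If $sw_1$ is minimal in its coset,
then $w_2$ and $w'_2$ do not change. If it is not, then by Deodhar's lemma
$sw_1=w_1s'$ for a simple reflection $s'\in W'$. This $s'$ increases the lengths
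of $w_2$ and $w'_2$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:linear}]
In both cases we verify \eqref{eq:queue} and apply
Proposition~\ref{prop:queue}.

(i) We may assume that $\nu(\lambda)$ is antidominant. Write each
$\mu\in W_0\lambda$ as $w(\lambda)$ with $w$ of minimal length. Order the $\mu$
first by $\ell(w)$ and then by $\prec$. If $\langle\alpha,\nu(\mu)\rangle<0$,
then $s_\alpha w$ is the minimal element for $s_\alpha(\mu)$, and it has length
$\ell(w)+1$. So \eqref{eq:queue} follows from Lemma~\ref{lem:order}.

(ii) Let $\xi$ be a linear form on $V$ that vanishes on the coroots of $M$ and
takes positive, $\Q$-linearly independent values on the other simple coroots.
Let $\iota$ number the fibers of $\mu\mapsto\xi(\nu(\mu))$ in increasing order.
If $\alpha\in\Delta^P$ and $\langle\alpha,\nu(\mu)\rangle<0$, then $s_\alpha$
raises this value by the constant $m\,\xi(\alpha^\vee)$. Hence \eqref{eq:queue}
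holds.

It remains to identify the fibers. If $\mu$ and $\mu'$ lie in the same fiber,
then $\nu(\mu)/m$ and $\nu(\mu')/m$ differ by an element of the coroot lattice of
$\Sigma_M$. Both are minuscule for $\Sigma_M$, so they are $W_{0,M}$-conjugate
\cite[Ch.~VIII, \S7, no.~3]{Bourbaki}. Thus the fibers are exactly the
$W_{0,M}$-orbits.
\end{proof}

\end{document}
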